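\documentclass[a4paper,11pt]{amsart}
\usepackage[top=30truemm,bottom=25truemm,left=30truemm,right=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Inversion of adjunction in arbitrary characteristic]
{Inversion of adjunction for quotient singularities in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E18; Secondary 14E30, 14B05, 14G17}
\keywords{minimal log discrepancy, twisted arc, hyperquotient singularity, linearly reductive group scheme, LSC conjecture, PIA conjecture}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
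\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We prove precise inversion of adjunction, in every characteristic, for quotients of local complete intersections by finite linearly reductive group schemes. The subvariety is defined by semi-invariant equations and is assumed to be uniformly klt, for example strongly $F$-regular. We also prove Ambro's semi-continuity inequality for these quotients. This extends theorems of Nakamura and Shibata from characteristic zero. The class of groups is optimal: for every other finite group scheme, inversion of adjunction fails for a terminal Cartier divisor.
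\end{abstract}

\maketitle

\section{Introduction}

Minimal log discrepancies measure the singularities that occur in the minimal model program. This paper concerns two conjectures about them, on lower semi-continuity (LSC) and on precise inversion of adjunction (PIA). We work over an algebraically closed field $k$ of arbitrary characteristic.

\begin{conj}[LSC conjecture, \cite{Amb99}]
For a log pair $(X,\fa)$, the function $x\mapsto\mld_x(X,\fa)$ on the closed points of $X$ is lower semi-continuous.
\end{conj}

\begin{conj}[PIA conjecture, {\cite[17.3]{Kol92}}]
Let $S$ be a normal prime divisor on $X$ with $K_X+S$ $\Q$-Cartier and with different $\Delta_S$. If $\fa\cO_S\ne0$, then $\mld_x(X,S,\fa)=\mld_x(S,\Delta_S,\fa\cO_S)$ for every closed point $x\in S$.
\end{conj}

Suppose first that $\operatorname{char}k=0$. Both conjectures hold on smooth varieties \cite{EMY03} and on local complete intersections \cite{EM04}. Nakamura and Shibata proved them for klt quotients of complete intersections by finite groups, first for invariant equations \cite{NS22,NS25} and then for semi-invariant ones \cite{NS26a}. They later showed that the klt assumption is needed for PIA from dimension five on \cite{NS26b}, that it is not needed for Cartier divisors in dimension four \cite{NS26d}, and that it is not needed for LSC on hyperquotients \cite{NS26c}. Recently Landi \cite{Lan26} and Liu \cite{Liu26} announced proofs of the LSC conjecture. Gongyo, Nakamura and Shibata \cite{GNS26} showed that it implies PIA for dlt pairs and for klt Cartier divisors.

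Much less is available in positive characteristic. The description of discrepancies by jets carries over \cite{IR17,Zhu17}, and Shibata \cite{Shi19} proved LSC on smooth varieties for exponents below the log canonical threshold. We know of no earlier result on either conjecture for quotients of complete intersections. The purpose of this paper is to extend the theorems of \cite{NS26a} to all characteristics, and to determine exactly for which finite group schemes the PIA theorem remains true.

\begin{defi}
Let $G$ be a finite group scheme over $k$. A \emph{$G$-hyperquotient} is a normal variety $X=\ol X/G$, where $\ol X$ is an affine local complete intersection $k$-scheme of finite type with a $G$-action, such that $\ol X\to X$ is a $G$-torsor over an open set $X^\circ$ whose complement has codimension at least two.
\end{defi}

We do not require $\ol X$ to be normal or connected. In characteristic zero every $G$ is linearly reductive. In characteristic $p$, this holds if and only if $G^0$ is diagonalizable and $p\nmid|G/G^0|$ (see \cite{AOV08}). Non-reduced groups such as $\mu_p$ are thus included.

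We call a pair \emph{uniformly klt} if it stays log canonical after adding a small multiple of any given effective Cartier divisor (Definition \ref{defi:uklt}). Strongly $F$-regular pairs are uniformly klt. So are klt pairs with a log resolution, and hence all klt pairs in characteristic zero.

\begin{thm}[$=$ Theorem \ref{thm:PIA}]\label{thm:PIA_intro}
Let $G$ be a finite linearly reductive group scheme and $X=\ol X/G$ a $G$-hyperquotient. Let $f_1,\dots,f_c\in k[\ol X]$ be a regular sequence of semi-invariants defining $\ol Y\subset\ol X$. Put $H:=\frac1m\dv(f_1^m\cdots f_c^m)$, where $m>0$ is such that the $f_i^m$ are invariant. Suppose that $Y:=\ol Y/G$ is a normal variety of positive dimension meeting $X^\circ$, and let $\Delta_Y$ be the different, so that $(K_X+H)|_Y=K_Y+\Delta_Y$. If $(Y,\Delta_Y)$ is uniformly klt near a closed point $x$, then
\[
\mld_x(X,H,\fa)=\mld_x(Y,\Delta_Y,\fa\cO_Y)
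\]
for every $\mathbb R$-ideal $\fa$ on $X$ with $\fa\cO_Y\neq0$.
\end{thm}

If $\codim_Y(Y\setminus X^\circ)\ge2$, then $\Delta_Y=0$. In characteristic zero, the cases $\ol X=\A^N$ and $c=1$ therefore give \cite[Theorems 7.1 and 7.3]{NS26a}. In any characteristic, the theorem applies to every normal prime divisor $S$ on a $\Q$-factorial toric variety such that $(S,\Delta_S)$ is uniformly klt. Indeed, such a variety is locally a quotient of an open subset of $\A^N$ by a finite diagonalizable group scheme, and $S$ is defined by a semi-invariant polynomial.

For semi-continuity, no assumption on the singularities of $X$ or on its equations is needed beyond the definition above.

\begin{thm}[$=$ Theorem \ref{thm:LSC}]\label{thm:LSC_intro}
Let $X$ be a $G$-hyperquotient with $G$ linearly reductive, and let $\fa$ be an $\mathbb R$-ideal on $X$.
\begin{enumerate}
\item If $Z\subset X$ is a closed subvariety with generic point $\zeta$ and $x\in Z$ is a closed point, then $\mld_x(X,\fa)\le\mld_\zeta(X,\fa)+\dim Z$.
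\item If $(X,\fa)$ is uniformly klt or has a log resolution, then $x\mapsto\mld_x(X,\fa)$ is lower semi-continuous.
\end{enumerate}
\end{thm}

The hypothesis on $G$ in Theorem \ref{thm:PIA_intro} cannot be weakened at all.

\begin{thm}[$=$ Theorem \ref{thm:wild}]\label{thm:wild_intro}
Let $G$ be a finite group scheme which is not linearly reductive. Then there are a $G$-hyperquotient $X$, a terminal Cartier divisor $S\subset X$ defined by an invariant function, a closed point $x\in S$ and an $\mathbb R$-ideal $\fa$, such that $(S,\fa\cO_S)$ is uniformly klt and
\[
\mld_x(X,S,\fa)<\mld_x(S,\fa\cO_S).
\]
\end{thm}

For $G=\Z/p$ the example is a linear quotient without pseudo-reflections. Thus \cite[Theorem 7.3]{NS26a}, as stated, is false in every positive characteristic.

Two questions remain open. We do not know whether ``uniformly klt'' can be replaced by ``klt'' in Theorem \ref{thm:PIA_intro}, nor whether the hypothesis of Theorem \ref{thm:LSC_intro}(2) can be dropped. Both would follow from resolution of singularities, which we never assume.

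Our proof keeps the outline of \cite{EM04} and \cite{NS26a}. A closed set of jets is contracted to a constant jet by rescaling the parameter, and is then cut by equations using Krull's theorem. Quotients are treated by twisted arcs in the sense of \cite{DL02}. Two parts of this outline break down in positive characteristic.

First, the map $\ol X\to X$ may be inseparable, and the twisted arcs are no longer governed by finitely many torsors: already $H^1(k[[t]],\mu_p)$ is infinite. We replace $\ol X$ by $\Gamma\times^G\ol X$, where $\Gamma$ is a product of general linear groups. This variety is generically smooth over $X$. A twist is then a rational cocharacter of $\Gamma$, which is supplied by the valuative criterion of Bresciani and Vistoli \cite{BV24}. We compare discrepancies directly by pulling back differential forms.

Second, one must know that each twist is realized by an arc that meets the smooth locus of $Y$. In \cite{NS22,NS26a} this comes from theorems of Hacon--McKernan and Graber--Harris--Starr on rationally connected varieties. We use a dimension count instead. If a twist is not realized, its jets produce valuations of $Y$ with bounded log discrepancy and unbounded order along a fixed divisor.

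The paper is organized as follows. Section \ref{sec:pre} collects facts on valuations and jets. Section \ref{sec:ci} treats twisted arcs of complete intersections. In Section \ref{sec:order} we compare a quotient with its $\Gamma$-cover, and in Section \ref{sec:mld} we move valuations between $X$ and $Y$. Theorems \ref{thm:PIA_intro} and \ref{thm:LSC_intro} are proved in Section \ref{sec:PIA}, and Theorem \ref{thm:wild_intro} in Section \ref{sec:wild}.

\section*{Notation}
A variety is an integral separated $k$-scheme of finite type. We write $\A^1=\Spec k[t]$. Differential forms on schemes over $k[t]$ are always taken relative to $k[t]$. Signs of forms are ignored.

\section{Preliminaries}\label{sec:pre}

\subsection{Log pairs}
Let $V$ be a variety. A \emph{divisorial valuation} of $V$ is $v=q\ord_E$, where $q\in\Z_{>0}$ and $E$ is a prime divisor on a normal variety birational to $V$. For a nonzero rational $m$-canonical form $\theta$, we put
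\[
A_\theta(v):=q\Bigl(1+\frac{\ord_E\theta}{m}\Bigr),
\]
and we put $A_\theta(v):=0$ for the trivial valuation.

Suppose that $V$ is normal and $\dv\theta=-m\Delta$. Then $A_\theta(v)$ is the log discrepancy of $(V,\Delta)$ at $v$. An $\mathbb R$-ideal is a formal product $\fa=\prod\fa_i^{\sigma_i}$ of nonzero ideals with real $\sigma_i>0$, and $v(\fa):=\sum\sigma_iv(\fa_i)$. For a point $\zeta\in V$ we set
\[
\mld_\zeta(V,\Delta,\fa):=\inf\{A_\theta(v)-v(\fa)\},
\]
where $v$ runs over the divisorial or trivial valuations with centre $\zeta$. Since multiples are allowed, this is either non-negative or $-\infty$, in agreement with the usual convention.

\begin{defi}\label{defi:uklt}
Let $V$ be affine. We say that $(V,\Delta,\fa)$ is \emph{uniformly klt} if for every nonzero $h\in k[V]$ there is $\epsilon>0$ such that $A_\theta(v)-v(\fa)\ge\epsilon\,v(h)$ for all divisorial valuations $v$ having a centre on $V$. For general $V$ we require this on affine open sets.
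\end{defi}

\begin{rmk}\label{rmk:uklt}
A strongly $F$-regular pair stays strongly $F$-regular after adding $\epsilon\dv h$, and is then klt \cite{HW02}. So it is uniformly klt. In particular, smooth varieties are uniformly klt; in characteristic zero this is standard. If a klt pair has a log resolution $V'$, its log discrepancies are at least a fixed positive multiple of those of $V'$. So such a pair is uniformly klt as well.
\end{rmk}

\subsection{Valuations over $k[t]$}
A \emph{$t$-valuation} of $V$ is a divisorial valuation $w$ of $V\times\A^1$ with $w(t)=1$. Since $k$ is perfect, $w$ has a \emph{chart}. This is a variety $\cU$ with function field $k(V)(t)$, smooth over $\A^1$, whose fibre $D$ over $0$ is irreducible and satisfies $w=\ord_D$.

For a rational $m$-canonical form $\theta$ on $V_{k(t)}$, let $w(\theta)$ be $1/m$ times its order along $D$ as a section of $\omega_{\cU/\A^1}^{\otimes m}$. This is the weight function of \cite{MN15}, up to normalization. The \emph{centre} of $w$ on $V$ is the centre of $w|_{k(V)}$.

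\begin{lem}\label{lem:pull}
Let $\mathcal W$ be a variety smooth over $\A^1$, and let $R$ be its local ring at a generic point of the fibre over $0$. Let $\psi\colon\mathcal W\dashrightarrow V\times\A^1$ be a dominant rational map over $\A^1$. Then the valuation of $R$ restricts to a $t$-valuation $w$ of $V$. For a rational top form $\theta$ on $V_{k(t)}$, we have $\psi^*\theta\in t^{w(\theta)}\Omega^{\dim V}_{R/k[t]}$.
\end{lem}

\begin{proof}
By Abhyankar's inequality, the residue field of $w$ has transcendence degree $\dim V$ over $k$. Hence $w$ is divisorial \cite[Lemma 2.45]{KM98}. The map $\psi$ extends to a morphism from $\Spec R$ to a chart of $w$, and regular forms pull back to regular forms.
\end{proof}

\begin{lem}\label{lem:mld}
Let $\theta$ be a nonzero rational $m$-canonical form on $V$.
\begin{enumerate}
\item Each divisorial or trivial valuation $v$ of $V$ extends to a $t$-valuation $w$ with $w(\theta)=A_\theta(v)$.
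\item The restriction $v$ of a $t$-valuation $w$ is divisorial or trivial, and $A_\theta(v)\le w(\theta)$.
\end{enumerate}
In particular, $\mld_\zeta(V,\Delta,\fa)$ is the infimum of $w(\theta)-w(\fa)$ over the $t$-valuations with centre $\zeta$.
\end{lem}

\begin{proof}
As in Lemma \ref{lem:pull}, the restriction in (2) is divisorial or trivial. The case of trivial $v$ is clear. Let $v=q\ord_E$, and choose a smooth model $U$ with \'etale coordinates $z_1,z_2,\dots$ and $E=(z_1=0)$. Near the generic point of $E$, the form $\theta$ is a unit times
\[
z_1^{mA_\theta(\ord_E)}(d\log z_1\wedge dz_2\wedge\cdots)^{\otimes m}.
\]
For (1), use the chart $\{z_1=t^qz'\}\subset U\times\A^1\times\Gm$. For (2), note that $z_1$ is $t^q$ times a unit on a chart of $w$. So $d\log z_1$ is regular there.
\end{proof}

\subsection{Jets}
Let $z_1,\dots,z_N$ be coordinates on $\A^N$, and let $dz:=dz_1\wedge\dots\wedge dz_N$. Let $J_M:=(k[t]/t^M)^N$, an affine space of dimension $NM$. For $h\in k[t,z]$ and $a\le M$, the condition $\ord_th\ge a$ is closed on $J_M$. The next lemma is a form of the correspondence between cylinders and valuations \cite{ELM04,IR17,Zhu17}.

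\begin{lem}\label{lem:jets}
\begin{enumerate}
\item Let $w$ be a $t$-valuation of $\A^N$ with $w(z_i)\ge0$ for all $i$. There is an irreducible closed set $C\subset J_M$ with $\codim C\le w(dz)$, on which $\ord_th\ge\min\{w(h),M\}$ for all $h\in k[t,z]$.
\item Let $C\subset J_M$ be irreducible and closed. There is a $t$-valuation $w$ of $\A^N$ with $w(dz)\le\codim C$, such that $\min\{w(h),M\}$ is the order of $h$ at a general point of $C$ for all $h\in k[t,z]$. Here the order of $0\in k[t]/t^M$ is $M$.
\end{enumerate}
In both cases, the image of $C$ in $J_1=\A^N$ is dense in the closure of the centre of $w$.
\end{lem}

\begin{proof}
(1) Take a chart $\cU$ mapping to $\A^N\times\A^1$, on which $dz$ is $t^{w(dz)}$ times a generator. The sections of $\cU$ over $k[t]/t^M$ form a smooth irreducible variety of dimension $NM$. Let $C$ be the closure of its image in $J_M$. The differential of this map is the Jacobian matrix modulo $t^M$, whose cokernel has length at most $w(dz)$. This bounds $\codim C$. The other assertions are clear.

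(2) Represent jets by polynomials of degree less than $M$, and consider
\[
\psi\colon C_{\rm sm}\times\A^N\times\A^1\to\A^N\times\A^1,\qquad(\gamma,s,t)\mapsto(\gamma(t)+t^Ms,\ t).
\]
Let $w$ and $R$ be given by Lemma \ref{lem:pull}. The image of the differential of $\psi$ is a submodule of $R^N$. It contains $t^MR^N$, and modulo $t^M$ it contains the generic tangent space of $C$. So its colength is at most $\codim C$. Hence $\psi^*dz$ is not divisible by $t^{\codim C+1}$, and $w(dz)\le\codim C$. The other assertions hold by construction.
\end{proof}

We use Hensel's lemma in the following form.

\begin{lem}\label{lem:hensel}
Let $R$ be a discrete valuation ring with uniformizer $t$. Let $F=(F_1,\dots,F_b)$ be polynomials in $N$ variables over $R$, and let $\Delta$ be their Jacobian determinant in the last $b$ variables. Suppose that $z\in R^N$ satisfies $\ord\Delta(z)=e$ and $F(z)\equiv0\bmod t^M$, where $M>2e$. Then over an \'etale local extension of $R$ with the same residue field, there is a zero $z'\equiv z\bmod t^{M-e}$ of $F$ with $z'_i=z_i$ for $i\le N-b$. Moreover $\ord\Delta(z')=e$.
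\end{lem}

\begin{proof}
Let $B$ be the Jacobian matrix whose determinant is $\Delta(z)$. Add $t^{M-e}\xi$ to the last $b$ coordinates of $z$, and multiply the equations by $t^{e-M}B^{-1}$. The resulting system in $\xi$ has coefficients in $R$, and it reduces to $\xi=\text{constant}$ modulo $t$.
\end{proof}

\section{Twisted arcs of complete intersections}\label{sec:ci}

Fix $n\ge1$ and $\delta_1,\dots,\delta_N\in\frac1n\Z$, and put $\tau:=t^{1/n}$. Grade $k[y_1,\dots,y_N]$ by $\deg y_i=\delta_i$. Let $W\subset\A^N$ be a subvariety of positive dimension and of codimension $b$, with homogeneous ideal. Let $o\in W$ be a closed point with $y_i(o)=0$ whenever $\delta_i\notin\Z$. We assume that homogeneous elements $\varphi_1,\dots,\varphi_b$ of the ideal of $W$ generate it at $o$.

A \emph{minor} means a $b\times b$ minor of $(\partial\varphi_j/\partial y_i)$. Let $\eta:=dy/d\varphi$ be the residue form, which generates $\omega_W$ at $o$. If the minor $\Delta$ in the last $b$ variables is nonzero on $W$, then $\eta=dy_1\wedge\dots\wedge dy_{N-b}/\Delta$.

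We use the twisted coordinates $z_i:=t^{-\lceil\delta_i\rceil}y_i$. For homogeneous $h\in k[y]$, we have
\[
h^\flat:=t^{-\lceil\deg h\rceil}h\in k[t,z].
\]
Put $F_j:=\varphi_j^\flat$ and $\eta^\flat:=dz/dF$. The Jacobian minors of $F$ are powers of $t$ times those of $\varphi$. There is an integer $a$ with
\[
\eta^\flat=t^a\eta,\qquad \frac{dz}{F_1\cdots F_b}=t^a\frac{dy}{\varphi_1\cdots\varphi_b}.
\]
So the inequalities below may be checked in either system of coordinates.

\begin{defi}
\begin{enumerate}
\item A $t$-valuation $w$ of $\A^N$ or of $W$ is \emph{integral} if $w(y_i)\ge\delta_i$ for all $i$; equivalently, if $w(z_i)\ge0$. In this case the elements $t^{-\delta_i}y_i$ define a morphism $\Spec\cO_w[\tau]\to\A^N$. The image of the closed point is the \emph{twisted centre} of $w$.
\item We say that $w$ is \emph{adjacent to $o$} if it is integral and the closure of its twisted centre contains $o$.
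\item A \emph{twisted arc at $o$} is a point $\gamma\in W(k[[\tau]])$ with $\gamma(0)=o$ and $t^{\delta_i}\gamma_i\in k((t))$ for all $i$. We say that $W$ is \emph{accessible at $o$} if some minor is nonzero on some twisted arc at $o$.
\end{enumerate}
\end{defi}

The coordinates of the twisted centre are the residues of the $z_i$ for $\delta_i\in\Z$, and $0$ otherwise. Twisted arcs correspond to solutions $z\in k[[t]]^N$ of $F=0$ through $\gamma_i=t^{\lceil\delta_i\rceil-\delta_i}z_i$.

\begin{lem}\label{lem:extend}
Let $u$ be an integral $t$-valuation of $W$. Let $h_1,\dots,h_s$ be homogeneous polynomials, and let $M_0\in\Z$. There is an integral $t$-valuation $w$ of $\A^N$ with the same twisted centre such that
\[
w\Bigl(\frac{dy}{\varphi_1\cdots\varphi_b}\Bigr)\le u(\eta),\qquad w(h_i)\ge\min\{u(h_i),M_0\}.
\]
\end{lem}

\begin{proof}
Reorder the variables so that the Jacobian determinant $\Delta$ of $F$ in the last $b$ variables is nonzero on $W_{k(t)}$. Put $e:=u(\Delta)$ and take $M\gg0$. Let $\cU$ be a chart of $u$. Let $R$ be the local ring of $\cU\times\A^b$ at the generic point of its fibre over $0$, and let $s_1,\dots,s_b$ be the coordinates on $\A^b$.

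Apply Lemma \ref{lem:hensel} to the equations $F_j-t^Ms_j$. We get $z'\equiv z\bmod t^{M-e}$ with $F_j(z')=t^Ms_j$. The elements $z_1,\dots,z_{N-b},s_1,\dots,s_b$ are algebraically independent over $k(t)$. So $z'$ is the generic point of $\A^N_{k(t)}$, and it defines a $t$-valuation $w$ with $w(F_j)=M$. We have
\[
\Delta(z')\,dz'=t^{bM}\,dz_1\wedge\dots\wedge dz_{N-b}\wedge ds_1\wedge\dots\wedge ds_b .
\]
Thus $dz'$ has order $u(\eta^\flat)+bM$, and Lemma \ref{lem:pull} gives $w(dz)\le u(\eta^\flat)+bM$. The remaining assertions follow from the congruence.
\end{proof}

The converse step is a twisted version of the argument of \cite{EM04}.

\begin{prop}\label{prop:key}
Suppose that $W$ is accessible at $o$. Let $w$ be a $t$-valuation of $\A^N$ adjacent to $o$. Let $h_1,\dots,h_s$ be nonzero homogeneous polynomials, and let $p_1,\dots,p_d$ be polynomials of degree zero vanishing at $o$. Then there is a $t$-valuation $u$ of $W$, adjacent to $o$, such that
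\[
u(\eta)\le w\Bigl(\frac{dy}{\varphi_1\cdots\varphi_b}\Bigr)+d,\qquad u(h_i)\ge w(h_i),\qquad u(p_l)>0 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: contraction.} Choose $M\ge1$ larger than all $w(F_j)$ and $w(h_i^\flat)$. Let $C\subset J_M$ be given by Lemma \ref{lem:jets}(1) in the coordinates $z$. Rescaling $\tau$ defines a $\Gm$-action on $J_M$, for which the coefficient of $t^j$ in $z_i$ has weight $n(j+\lceil\delta_i\rceil-\delta_i)\ge0$. This action preserves the order of $h^\flat$ for every homogeneous $h$.

Let $C_1$ be the closure of $\Gm\cdot C$. It is irreducible, $\codim C_1\le w(dz)$, and on $C_1$ we have
\[
\ord F_j\ge w(F_j),\qquad\ord h_i^\flat\ge w(h_i^\flat).
\]
Taking limits of orbits, we see that $C_1$ contains the constant jets at a dense set of points of the closure of the twisted centre. As $C_1$ is closed, it contains the constant jet at $o$.

Take a twisted arc $\gamma$ at $o$ on which some minor is nonzero. Replace $\gamma(\tau)$ by $\gamma(\tau^q)$, with $q\equiv1\bmod n$ and $q\gg0$. Then the jet of $\gamma$ in $J_M$ is the constant jet at $o$, so it lies in $C_1$.

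\emph{Step 2: cutting.} Let $e<\infty$ be the least order of a Jacobian minor of $F$ along $\gamma$. Take $M'>\max\{2e,M+e\}$. The inverse image of $C_1$ in $J_{M'}$ is irreducible, of the same codimension. On it, the conditions $\ord F_j\ge M'$ and $\ord p_l^\flat\ge1$ amount to at most $\sum_j(M'-w(F_j))+d$ equations. The jet of $\gamma$ satisfies them.

Let $C_2$ be a component of the solution set through this jet, and let $w'$ be given by Lemma \ref{lem:jets}(2). By Krull's theorem,
\[
w'(dz)\le w(dz)+\sum_j\bigl(M'-w(F_j)\bigr)+d .
\]
Since $w'(F_j)\ge M'$, this gives
\[\tag{i}
w'(dz)-\sum_jw'(F_j)\le w(dz)-\sum_jw(F_j)+d .
\]
Moreover, $w'$ is adjacent to $o$, $w'(h_i)\ge w(h_i)$ and $w'(p_l)>0$. After reordering, the Jacobian determinant $\Delta$ of $F$ in the last $b$ variables has order $e':=w'(\Delta)\le e$.

\emph{Step 3: restriction to $W$.} Apply Lemma \ref{lem:hensel} over $\cO_{w'}$. We get a zero $z'\equiv z\bmod t^{M'-e}$ of $F$. The point $(t^{\lceil\delta_i\rceil-\delta_i}z_i')$ is a zero of $\varphi$, and its reduction specializes to $o$. So it lies in $W$, and by homogeneity so does $(t^{\lceil\delta_i\rceil}z_i')$.

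The latter point is the generic point of $W_{k(t)}$, because $z_1,\dots,z_{N-b}$ are algebraically independent over $k(t)$. By Lemma \ref{lem:pull} it defines a $t$-valuation $u$ of $W$. Since $M'-e>M$, the valuation $u$ is adjacent to $o$ and satisfies $u(h_i)\ge w(h_i)$ and $u(p_l)>0$.

Finally, consider the identity
\[
dz_1\wedge\dots\wedge dz_{N-b}\wedge dF_1\wedge\dots\wedge dF_b=\Delta(z)\,dz .
\]
The form $dz_1\wedge\dots\wedge dz_{N-b}$ is $\Delta(z')$ times the pull-back of $\eta^\flat$. By Lemma \ref{lem:pull}, its order is at least $e'+u(\eta^\flat)$. The order of $dF_j$ is at least $w'(F_j)$. Hence $u(\eta^\flat)+\sum_jw'(F_j)\le w'(dz)$, and we conclude by (i).
\end{proof}

We now give two results on accessibility. The first says that it passes to specializations; see \cite{NS26c} for a related study in characteristic zero.

\begin{lem}\label{lem:special}
If $W$ has a $t$-valuation adjacent to $o$, then $W$ is accessible at $o$.
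\end{lem}

\begin{proof}
Take a chart $\cU$ of the valuation on which the $z_i$ are regular, and on which some minor $\Delta$ is a power of $t$ times a unit. The twisted centre defines a morphism from the special fibre $D$ to $\A^N$, and $o$ lies in the closure of its image. By choosing a suitable curve, we find $\xi\in D(k((s)))$ whose image is a $k[[s]]$-point of $\A^N$ with reduction $o$.

The ring of convergent power series in $t$ over the complete field $k((s))$ is henselian. So $\xi$ lifts to a section of $\cU$ over this ring. The elements $t^{-\delta_i}y_i$ become series
\[
\gamma_i=\sum_jc_{ij}(s)\tau^j,\qquad c_{ij}=0\ \text{ unless }\ j/n+\delta_i\in\Z .
\]
They define a point of $W$ with $\Delta(\gamma)\ne0$. We have $c_{i0}\in k[[s]]$ and $c_{i0}(0)=y_i(o)$. By convergence, there is $M$ with $\ord_sc_{ij}\ge-Mj$ for all $j\ge1$.

Substituting $s^M\tau$ for $\tau$ gives a point of $W(k[[s,\tau]])$ at which $\Delta$ is a nonzero power series. This series is divisible by only finitely many of the elements $s-\tau^{nq}$. So for $q\gg0$, the substitution $s=\tau^{nq}$ gives the required twisted arc.
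\end{proof}

\begin{lem}\label{lem:escape}
Suppose that $W$ is not accessible at $o$. Then there are $t$-valuations $u_1,u_2,\dots$ of $W$, with centre $o$ in the usual sense, such that $u_M(\eta)$ is bounded above and $u_M(\Delta)\to\infty$ for every minor $\Delta$.
\end{lem}

\begin{proof}
Consider the jets in $J_M$ that satisfy $F\equiv0\bmod t^M$ and $z_i(0)=y_i(o)$ for $\delta_i\in\Z$. They form a closed set defined by at most $N+bM$ equations. It is nonempty, as it contains the constant jet at $o$.

At each of its points, every Jacobian minor of $F$ has order at least $M/2$. Otherwise Lemma \ref{lem:hensel} over $k[[t]]$ would show that $W$ is accessible at $o$. Applying Lemma \ref{lem:jets}(2) to a component, we get an integral $t$-valuation $w_M$ of $\A^N$ with twisted centre $o$ and
\[
w_M(dz)-\sum_jw_M(F_j)\le N ,
\]
on which every Jacobian minor of $F$ has order at least $M/2$.

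We now remove the twist. The base change of a chart of $w_M$ to $k[\tau]$ is smooth over $k[\tau]$. Take $\tau$ as the new parameter and $t^{-\delta_i}y_i$ as the new coordinates. We obtain a $t$-valuation $w'_M$ of $\A^N$ with centre $o$, such that
\[
w'_M(h)=n\bigl(w_M(h)-\deg h\bigr)
\]
for every homogeneous function or top form $h$. So $w'_M(dy/\varphi_1\cdots\varphi_b)$ is bounded above, and $w'_M(\Delta)\to\infty$ for every minor $\Delta$.

For the zero grading, $W$ is accessible at $o$: normalize a curve through $o$ on which some minor is nonzero. Apply Proposition \ref{prop:key} to $w'_M$ for the zero grading, with $d=0$. As the $h_i$, take the nonzero minors and generators of the maximal ideal of $o$.
\end{proof}

\section{Settings and order calculations}\label{sec:order}

\subsection{The $\Gamma$-covers}
Let $G$, $X$, $f_1,\dots,f_c$, $H$ and $Y$ be as in Theorem \ref{thm:PIA_intro}, without any klt assumption. We allow $c=0$, in which case $Y=X$. Fix a closed point $x\in Y$. Since $G$ is linearly reductive, $Y$ is a closed subscheme of $X$.

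Let $\chi_i$ be the character of $f_i$. A faithful representation of $G$, together with the $\chi_i$, gives an embedding
\[
G\subset\Gamma:=\mathrm{GL}_r\times\Gm^c .
\]
We regard $\Gamma$ as a group of block diagonal matrices $(g_{ij})$, and we let $I$ be the set of pairs $(i,j)$ lying in a common block. Each $\chi_i$ extends to $\Gamma$ as a projection. Let $dg$ be the bi-invariant top form on $\Gamma$. On a block of size $\rho$ it is $\bigwedge dg_{ij}/\det^{\rho}$.

For $V\in\{X,Y\}$, put
\[
\wt V:=\Gamma\times^G\ol V,\qquad\pi\colon\wt V\to V .
\]
The scheme $\wt V$ is affine. It is a local complete intersection, since this property descends along the faithfully flat map $\Gamma\times\ol V\to\wt V$. Over $V\cap X^\circ$, the map $\pi$ is a $\Gamma$-torsor, and the inverse image of this set is dense. As $\wt V$ has no embedded points, it is a variety.

We have $[\wt V/\Gamma]=[\ol V/G]$. This is a tame stack, proper over its coarse space $V$. Its diagonal is finite, so the action of $\Gamma$ on $\wt V$ is proper.

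The subscheme $\wt Y\subset\wt X$ is defined by the regular sequence $\wt f_i([g,\bar x]):=\chi_i(g)f_i(\bar x)$. If $f_i^m$ is invariant, then $\wt f_i^{\,m}$ is a unit times $\pi^*f_i^m$.

The linearized invertible sheaf $\omega_{\wt X}$ corresponds to a $G$-linearized invertible sheaf on $\ol X$. Take the norm of a section that does not vanish over $x$. After shrinking $X$ and enlarging $m$, we obtain an invariant generator $\Omega$ of $\omega_{\wt X}^{\otimes m}$. Over $X^\circ$ we can write $\Omega=\theta_0\wedge dg^{\otimes m}$, where $\theta_0$ is a rational $m$-canonical form on $X$ with $\dv\theta_0=0$. In particular $X$ is $\Q$-Gorenstein. Put
\[
\theta_X:=\theta_0/(f_1^m\cdots f_c^m),\qquad\text{so that}\quad\dv\theta_X=-mH .
\]

At the generic point of $Y$, the variety $X$ is smooth, and $H$ consists of $c$ smooth branches meeting transversally in $Y$. Let $\theta_Y$ be the Poincar\'e residue of $\theta_X$ along $Y$. By definition, the different is $\Delta_Y=-\frac1m\dv\theta_Y$ (cf.\ \cite[Section 4.1]{Kol13}). We write
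\[
\Theta_V:=\theta_V\wedge dg^{\otimes m},
\]
a $\Gamma$-invariant rational form on $\wt V$. Then $\Theta_Y$ is the residue of $\Theta_X$, and so it generates $\omega_{\wt Y}^{\otimes m}$. It follows that $\Delta_Y$ is supported outside $X^\circ$.

\subsection{Lifting and restricting valuations}
Let $\lambda\in\frac1n\Z^{r+c}$, and put $t^\lambda:=\operatorname{diag}(t^{\lambda_i})\in\Gamma(k(\tau))$. The cocharacter $n\lambda$ defines a grading of $k[\wt V]$ by $\frac1n\Z$, normalized by $h(t^\lambda P)=t^{\deg h}h(P)$. Invariant functions have degree zero.

Let $R$ be a discrete valuation ring over $k[t]$ with uniformizer $t$ and fraction field $K$. We call $P\in\wt V(K)$ \emph{$\lambda$-integral} if $t^{-\lambda}P\in\wt V(R[\tau])$. A $t$-valuation of $\wt V$ is \emph{$\lambda$-integral} if the generic point is. For homogeneous generators of $k[\wt V]$, this is the notion of Section \ref{sec:ci}, and the twisted centre is the reduction of $t^{-\lambda}P$. It lies in the fixed locus of $\mu_n$, acting through $n\lambda$. Set
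\[
\kappa(\lambda):=\sum_{(i,j)\in I}\bigl(\lceil\lambda_i-\lambda_j\rceil-(\lambda_i-\lambda_j)\bigr)=\sum_{(i,j)\in I}\lceil\lambda_i-\lambda_j\rceil .
\]

The next lemma is the step that fails for wild groups.

\begin{lem}\label{lem:point}
Let $w$ be a $t$-valuation of $V$ having a centre on $V$, and let $K:=k(V)(t)$. Then for some $\lambda$ there is a point $P\in\wt V(K)$, lying over the generic point of $V$, which is $\lambda$-integral with respect to $\cO_w$.
\end{lem}

\begin{proof}
We use \cite[Theorem 3.1]{BV24}. Let $\mathcal V\to V$ be a tame proper morphism of algebraic stacks, and let $R$ be a discrete valuation ring. The theorem says that a lift to $\mathcal V$ of the generic point of a morphism $\Spec R\to V$ extends to the $n$-th root stack of $\Spec R$, for some $n$.

We apply this to $\mathcal V=[\wt V/\Gamma]$ and $R=\cO_w$. We get a $\Gamma$-torsor on $[\Spec R[\tau]/\mu_n]$ with an equivariant map to $\wt V$. The torsor is a tuple of $\Z/n$-graded projective $R[\tau]$-modules. By Nakayama's lemma these have homogeneous bases. So the torsor is induced by the restriction to $\mu_n$ of a diagonal cocharacter, and we obtain a $\mu_n$-equivariant point $Q\in\wt V(R[\tau])$. With the appropriate sign, write this cocharacter as $n\lambda$. Then $P:=t^\lambda Q$ is $\mu_n$-invariant, so it is defined over $K$.
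\end{proof}

\begin{lem}\label{lem:lift}
Let $w$ be a $t$-valuation of $V$ whose centre has $x$ in its closure. Then for some $\lambda$, there is a $\lambda$-integral $t$-valuation $\wt w$ of $\wt V$ extending $w$ such that
\[
\wt w(\Theta_V)=w(\theta_V)+\kappa(\lambda).
\]
Moreover, the closure of its twisted centre contains a closed point over $x$.
\end{lem}

\begin{proof}
Take $P$ and $\lambda$ as in Lemma \ref{lem:point}. The map $g\mapsto gP$ identifies $k(\wt V)(t)$ with $K(g_{ij})$. Let $\wt w$ be the Gauss extension of $w$ for the variables $t^{-\lceil\lambda_i-\lambda_j\rceil}g_{ij}$.

The matrix $t^{-\lambda}gt^\lambda$ has integral entries. Its reduction is the generic point of
\[
L:=\{g\in\Gamma\mid g_{ij}=0\text{ unless }\lambda_i-\lambda_j\in\Z\},
\]
which is the centralizer of the image of $\mu_n$. Hence $\wt w$ is $\lambda$-integral, and the closure $\wt Z$ of its twisted centre is $L$-stable. The determinants of the blocks of $g$ are units, which gives the formula for $\wt w(\Theta_V)$.

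The set $\pi(\wt Z)$ is dense in the closure of the centre of $w$, so it suffices to show that it is closed. There are only finitely many homomorphisms $\mu_n\to G$, since $G^0$ is diagonalizable. Write those that are $\Gamma$-conjugate to $n\lambda|_{\mu_n}$ as $g_a^{-1}(n\lambda|_{\mu_n})g_a$, with $g_a\in\Gamma(k)$.

If a closed point $[g,\bar v]$ is fixed by $\mu_n$, then $g^{-1}(n\lambda|_{\mu_n})g$ factors through $G$. So $g\in Lg_a$ for some $a$. Therefore $\pi(\wt Z)$ is the image of the closed set $\bigcup_a\{\bar v\mid[g_a,\bar v]\in\wt Z\}$ under the finite map $\ol V\to V$.
\end{proof}

\begin{lem}\label{lem:descend}
Let $\wt u$ be a $\lambda$-integral $t$-valuation of $\wt V$, and let $u$ be its restriction to $k(V)(t)$. Then $u$ is a $t$-valuation of $V$, its centre is the image of the twisted centre of $\wt u$, and
\[
u(\theta_V)+\kappa(\lambda)\le\wt u(\Theta_V).
\]
\end{lem}

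\begin{proof}
The first two assertions follow from Lemma \ref{lem:pull} and the fact that invariants have degree zero. Lemma \ref{lem:point}, applied to $u$, gives a $\lambda'$-integral point $P'$. We take a common denominator $n$ for $\lambda$ and $\lambda'$. Write the generic point of $\wt V$ as $gP'$.

Both $t^{-\lambda}gP'$ and $t^{-\lambda'}P'$ are integral over $\cO_{\wt u}[\tau]$. Since the action is proper,
\[
t^{-\lambda}gt^{\lambda'}\in\Gamma(\cO_{\wt u}[\tau]).
\]
Hence $\wt u(g_{ij})\ge\lceil\lambda_i-\lambda'_j\rceil$, and the determinant of a block of $g$ has order $\sum(\lambda_i-\lambda'_i)$, summed over that block. Therefore
\[
\wt u(\Theta_V)\ge u(\theta_V)+\sum_{(i,j)\in I}\bigl(\lceil\lambda_i-\lambda'_j\rceil-(\lambda_i-\lambda'_j)\bigr).
\]
The reduction of $t^{-\lambda}gt^{\lambda'}$ is invertible, and its $(i,j)$ entry vanishes unless $\lambda_i-\lambda'_j\in\Z$. So within each block, $\lambda'$ is a permutation of $\lambda$ modulo $\Z$. The sum above is thus $\kappa(\lambda)$.
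\end{proof}

\section{Minimal log discrepancies and twisted arcs}\label{sec:mld}

We keep the notation of Section \ref{sec:order}. Both Theorem \ref{thm:PIA_intro} and Theorem \ref{thm:LSC_intro} will follow from the next statement.

\begin{thm}\label{thm:transfer}
Let $(V,V')$ be $(X,Y)$ or $(Y,X)$. If $V=X$ and $c>0$, assume that $(Y,\Delta_Y)$ is uniformly klt near $x$. Let $w$ be a $t$-valuation of $V$, and suppose that the closure $Z$ of its centre contains $x$. Let $\fa_1,\dots,\fa_s\subset k[X]$ be ideals with $\fa_i\cO_Y\ne0$. Then there is a $t$-valuation $u$ of $V'$ with centre $x$ such that
\[
u(\theta_{V'})\le w(\theta_V)+\dim Z,\qquad u(\fa_i)\ge w(\fa_i)\quad(1\le i\le s).
\]
\end{thm}

\begin{proof}
Take $\lambda$ and $\wt w$ as in Lemma \ref{lem:lift}. Let $o$ be a closed point over $x$ in the closure of the twisted centre. Since $x\in Y$, we have $o\in\wt Y$.

\emph{Step 1: coordinates.} Embed $\wt X\subset\A^N$ by homogeneous generators $y_i$ of degrees $\delta_i$. Then $y_i(o)=0$ whenever $\delta_i\notin\Z$. The ideal of $\wt X$ is homogeneous, and at $o$ it is generated by $b:=N-\dim\wt X$ elements. By Nakayama's lemma, we may choose these generators $\varphi_1,\dots,\varphi_b$ to be homogeneous. Let $\varphi_{b+i}$ be a homogeneous lift of $\wt f_i$.

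Section \ref{sec:ci} now applies to both $\wt X$ and $\wt Y$. Let $\eta_X$ and $\eta_Y$ be their residue forms, and put
\[
\xi_{\A}:=\frac{dy}{\varphi_1\cdots\varphi_{b+c}},\qquad\xi_X:=\frac{\eta_X}{\varphi_{b+1}\cdots\varphi_{b+c}},\qquad\xi_Y:=\eta_Y .
\]
These forms are homogeneous of the same degree $\delta:=\sum\delta_i-\sum_{j\le b+c}\deg\varphi_j$.

For $U\in\{X,Y\}$, the function $\Theta_U/\xi_U^{\otimes m}$ is a unit at $o$. It is homogeneous of degree $-m\delta$, since $\Theta_U$ is invariant. If a homogeneous function is a unit at the twisted centre of a valuation, then its order equals its degree. Hence
\[\tag{i}
\nu(\Theta_U)=\nu(\xi_U)-\delta
\]
for every $t$-valuation $\nu$ of $\wt U$ adjacent to $o$.

\emph{Step 2: $\wt V'$ is accessible at $o$.} Suppose that $V=Y$; this includes the case $c=0$. Then $\wt Y$ is accessible at $o$ by Lemma \ref{lem:special}. If the Jacobian matrix of $\varphi_1,\dots,\varphi_{b+c}$ has full rank along an arc, so does that of $\varphi_1,\dots,\varphi_b$. So $\wt X$ is accessible at $o$ too.

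Suppose next that $V=X$ and $c>0$, and that $\wt Y$ is not accessible at $o$. Take $u_M$ as in Lemma \ref{lem:escape}. These valuations are $0$-integral with centre $o$. Since $\Theta_Y/\eta_Y^{\otimes m}$ is a unit at $o$, the numbers $u_M(\Theta_Y)=u_M(\eta_Y)$ are bounded above. Let $v_M$ be the restriction of $u_M$ to $k(Y)$. By Lemma \ref{lem:descend} with $\lambda=0$ and by Lemma \ref{lem:mld}, the $v_M$ are divisorial with centre $x$, and $A_{\theta_Y}(v_M)$ is bounded above.

Choose a nonzero $h\in k[Y]$ vanishing on $\operatorname{Sing}Y$ and on $Y\setminus X^\circ$. Then $\pi^*h$ vanishes on $\operatorname{Sing}\wt Y$. So in $\cO_{\wt Y,o}$, a power of $\pi^*h$ lies in the ideal generated by the minors. Hence $v_M(h)\to\infty$. This contradicts the assumption that $(Y,\Delta_Y)$ is uniformly klt near $x$.

\emph{Step 3: conclusion.} Put $d:=\dim Z$. Choose $p_1,\dots,p_d\in k[X]$ such that $x$ is an isolated point of $Z\cap(p_1=\dots=p_d=0)$. Lift them to polynomials of degree zero. Likewise lift nonzero generators of the $\fa_i$ and of the ideal of $Z$ in $X$. Let $\mathcal H$ be the set consisting of these lifted generators and of $\varphi_{b+1},\dots,\varphi_{b+c}$.

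Apply Lemma \ref{lem:extend} to $\wt w$ and $\mathcal H$, with $M_0\gg0$. We get a $t$-valuation $w_{\A}$ of $\A^N$, adjacent to $o$, with $w_{\A}(\xi_{\A})\le\wt w(\xi_V)$. Next apply Proposition \ref{prop:key} to $W=\wt V'$, $w_{\A}$, $\mathcal H$ and the $p_l$. We get a $t$-valuation $\wt u$ of $\wt V'$, adjacent to $o$, with $\wt u(\xi_{V'})\le w_{\A}(\xi_{\A})+d$. In the two applications, the inequalities for $\varphi_{b+i}\in\mathcal H$ account for the denominator of $\xi_X$.

Let $u$ be the restriction of $\wt u$ to $k(V')(t)$. By Lemma \ref{lem:descend}, (i) and Lemma \ref{lem:lift},
\begin{align*}
u(\theta_{V'})+\kappa(\lambda)&\le\wt u(\xi_{V'})-\delta\\
&\le\wt w(\xi_V)-\delta+d=w(\theta_V)+\kappa(\lambda)+d .
\end{align*}
By construction $u(\fa_i)\ge w(\fa_i)$. The closure of the centre of $u$ is irreducible, contains $x$, and lies in $Z\cap(p_1=\dots=p_d=0)$. So the centre is $x$.
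\end{proof}

\section{PIA conjecture and LSC conjecture}\label{sec:PIA}

\begin{thm}\label{thm:PIA}
In the setting of Section \ref{sec:order}, suppose that $(Y,\Delta_Y)$ is uniformly klt near $x$. Then for every $\mathbb R$-ideal $\fa$ with $\fa\cO_Y\ne0$,
\[
\mld_x(X,H,\fa)=\mld_x(Y,\Delta_Y,\fa\cO_Y).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:mld}, the two sides are the infima of $w(\theta_V)-w(\fa)$ over the $t$-valuations of $V$ with centre $x$, for $V=X$ and $V=Y$ respectively. Apply Theorem \ref{thm:transfer} with $Z=\{x\}$ in both directions.
\end{proof}

\begin{thm}\label{thm:LSC}
Let $X$ be a $G$-hyperquotient with $G$ linearly reductive, and let $\fa$ be an $\mathbb R$-ideal on $X$.
\begin{enumerate}
\item If $Z\subset X$ is a closed subvariety with generic point $\zeta$ and $x\in Z$ is a closed point, then $\mld_x(X,\fa)\le\mld_\zeta(X,\fa)+\dim Z$.
\item If $(X,\fa)$ is uniformly klt or has a log resolution, then $x\mapsto\mld_x(X,\fa)$ is lower semi-continuous.
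\end{enumerate}
\end{thm}

\begin{proof}
Assertion (1) follows from Lemma \ref{lem:mld} and Theorem \ref{thm:transfer} with $c=0$.

We prove (2). Fix $\beta\in\mathbb R$. Let $Z$ be a component of the closure of the set of closed points with $\mld_x(X,\fa)\le\beta$, and let $\zeta$ be its generic point. By (1), it suffices to show that
\[\tag{i}
\mld_\zeta(X,\fa)+\dim Z\le\beta .
\]
We may shrink $X$ around $\zeta$. We will find finitely many varieties $D_j$, morphisms $\psi_j\colon D_j\to X$ and real numbers $\beta_j$ with the following properties.
\begin{enumerate}
\item[(a)] For every point $\xi\in D_j$, we have $\mld_{\psi_j(\xi)}(X,\fa)\le\beta_j+\codim_{D_j}\xi$.
\item[(b)] If $x$ is a closed point with $\mld_x(X,\fa)\le\beta$, then $\beta_j+\codim_{D_j}\xi\le\beta$ for some $j$ and some $\xi\in\psi_j^{-1}(x)$.
\end{enumerate}
These imply (i). Indeed, one index $j$ works in (b) for a dense set of points of $Z$. The fibre of $\psi_j$ over a general point of $Z$ has the same dimension as the fibre over $\zeta$. So some $\xi\in\psi_j^{-1}(\zeta)$ satisfies $\beta_j+\codim\xi\le\beta-\dim Z$, and we apply (a).

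Suppose that there is a log resolution, with simple normal crossing divisor $\sum E_i$ and log discrepancies $a_i$. If some $a_i$ is negative and the image of $E_i$ contains $Z$, then (1) gives $\mld_x(X,\fa)=-\infty$ for all $x\in Z$, and we are done. Otherwise we may assume that all $a_i\ge0$. Let the $D_j$ be the open strata, and let $\beta_j$ be the sum of the $a_i$ with $D_j\subset E_i$. The least log discrepancy of a valuation with centre $\xi\in D_j$ is $\beta_j+\codim_{D_j}\xi$. This gives (a) and (b).

Suppose instead that $(X,\fa)$ is uniformly klt. Choose $h\ne0$ such that $U:=(h\ne0)$ is smooth and all the ideals $\fa_i$ in $\fa$ are trivial on $U$. There is $e_0$ such that $w(h)\le e_0$ for every $t$-valuation $w$ with a centre on $X$ and $w(\theta_X)-w(\fa)\le\beta+1$. Let $X'\to X$ be the blow-up of $\prod\fa_i$. For $0\le e\le e_0$, consider
\[
\mathcal X_e:=(h=t^ez)\subset X'\times\Gm\times\Spec k[t]_{(t)},
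\]
where $z$ is the coordinate on $\Gm$. Its generic fibre is $U_{k(t)}$.

N\'eron's smoothening \cite[Sections 3.1 and 3.6]{BLR90} gives a smooth $k[t]_{(t)}$-scheme $\cU_e$ of finite type and a morphism $\cU_e\to\mathcal X_e$ which is an isomorphism on generic fibres. Every point of $\mathcal X_e$ with values in a discrete valuation ring with uniformizer $t$ lifts to $\cU_e$; here we use that $k$ is perfect.

Let the $D_j$ be the components of the special fibres of the $\cU_e$. Let $w_j$ be the corresponding $t$-valuations, and put $\beta_j:=w_j(\theta_X)-w_j(\fa)$. Near $D_j$, each $\fa_i$ is generated by a power of $t$, and $\theta_X$ is a power of $t$ times a generator. So a $t$-valuation $w$ with centre $\xi\in D_j$ satisfies
\[
w(\theta_X)-w(\fa)\ge\beta_j+\codim_{D_j}\xi ,
\]
with equality for the order of vanishing at $\xi$. The right-hand side takes only finitely many values. Thus (a) and (b) follow from Lemma \ref{lem:mld}.
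\end{proof}

\section{Groups that are not linearly reductive}\label{sec:wild}

\begin{thm}\label{thm:wild}
Let $G$ be a finite group scheme which is not linearly reductive. Then there are a $G$-hyperquotient $X$, a terminal Cartier divisor $S$ defined by an invariant function, a closed point $x\in S$ and an $\mathbb R$-ideal $\fa$, such that $(S,\fa\cO_S)$ is uniformly klt and $\mld_x(X,S,\fa)<\mld_x(S,\fa\cO_S)$.
\end{thm}

\begin{proof}
We have $\operatorname{char}k=p>0$, and $G$ contains $\alpha_p$ or $\Z/p$ \cite[IV, \S3]{DG70}. Write this subgroup as
\[
G_\epsilon=\{a\mid a^p=\epsilon a\}\subset\mathbb G_a,\qquad\epsilon\in\{0,1\}.
\]
If $\ol X/G_\epsilon$ is a $G_\epsilon$-hyperquotient, then it is also the $G$-hyperquotient $(G\times^{G_\epsilon}\ol X)/G$. So we may assume that $G=G_\epsilon$.

\emph{Step 1: the divisor $S$.} Put $l:=2p$. Let $G$ act on $\A^{2l}$, with coordinates $u_1,\dots,u_l,x_1,\dots,x_l$, by fixing the $u_i$ and sending $x_i\mapsto x_i+au_i$. For $\epsilon=1$, this is one of the representations studied in \cite{Yas14}. The action is free outside $(u=0)$, which has codimension $l$. The functions $N_i:=x_i^p-\epsilon u_i^{p-1}x_i$ are invariant.

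Let $S$ be the quotient. Let $S'$ be the quotient of the blow-up of $(u=0)$, and let $\mu\colon S'\to S$ be the induced proper birational morphism. The first chart of the blow-up has coordinates $u_1$, $x_1$ and
\[
b_i:=u_i/u_1,\qquad r_i:=x_i-b_ix_1\qquad(2\le i\le l).
\]
Among these, $G$ moves only $x_1$. So the corresponding chart of $S'$ is an affine space with coordinates $u_1,N_1,b_i,r_i$. Thus $S'$ is smooth, and the exceptional locus of $\mu$ is the smooth divisor $E=(u_1=0)$.

Consider the form
\begin{align*}
\theta_1&:=u_1^{\,l-p}\,du_1\wedge dN_1\wedge\bigwedge db_i\wedge\bigwedge dr_i\\
&\phantom{:}=u_1\,du_1\wedge\dots\wedge du_l\wedge d(N_1/u_1^p)\wedge\bigwedge dr_i .
\end{align*}
On the second chart, the analogues of the $r_i$ are $-(u_1/u_2)r_2$ and $r_i-(u_i/u_2)r_2$ for $i\ge3$. Moreover
\[
N_2/u_2^p=N_1/u_1^p+(r_2/u_2)^p-\epsilon r_2/u_2 .
\]
Hence the analogous form $\theta_2$ equals $\pm\theta_1$, and the same holds on the other charts. So $\theta_1$ generates $\omega_S$, and $K_{S'}=\mu^*K_S+pE$. In particular $S$ is terminal.

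\emph{Step 2: the ideal.} Let $X:=S\times\A^1_s=\A^{4p+1}/G$, and identify $S$ with $(s=0)$. Let $x$ be the image of the origin. Fix $1<\sigma<1+1/p$, and put
\[
\mathfrak b:=(s^{p-1}N_i-u_i^p\mid1\le i\le l),\qquad\fa:=\mathfrak b^\sigma .
\]
Then $\mathfrak b\cO_{S'}=\cO_{S'}(-pE)$. So $\mu$ is a log resolution of $(S,\fa\cO_S)$, and the coefficient of $E$ in the crepant boundary is $p(\sigma-1)\in(0,1)$. The pair is uniformly klt by Remark \ref{rmk:uklt}. The fibre $\mu^{-1}(x)=(u_1=N_1=r_i=0)$ lies in $E$ and has codimension $l+1$. Therefore
\[
\mld_x(S,\fa\cO_S)=l+1-p(\sigma-1)=3p+1-p\sigma .
\]

\emph{Step 3: a divisor over $X$.} On $S'\times\A^1_s$, blow up $\mu^{-1}(x)\times\{0\}$, which has codimension $l+2$. The exceptional divisor $E_1$ has log discrepancy $(l+2)+p-1=3p+1$ for $(X,S)$.

The equation $s^{p-1}N_1-u_1^p=0$ defines a prime divisor in $E_1$. It is not contained in the strict transform of $(u_1s=0)$. Blow up its generic point. The new divisor $E_2$ has centre $x$ and log discrepancy $3p+2$ for $(X,S)$, and $\ord_{E_2}(s^{p-1}N_1-u_1^p)=p+1$. For $i\ge2$ we have
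\[
s^{p-1}N_i-u_i^p=b_i^p(s^{p-1}N_1-u_1^p)+s^{p-1}(r_i^p-\epsilon u_1^{p-1}b_i^{p-1}r_i).
\]
The last term has order at least $2p-1\ge p+1$ along $E_2$. So $\ord_{E_2}\mathfrak b=p+1$, and
\[
\mld_x(X,S,\fa)\le3p+2-(p+1)\sigma=\mld_x(S,\fa\cO_S)-(\sigma-1).
\]
Since $\sigma>1$, this completes the proof.
\end{proof}

\end{document}
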